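\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,noend,noline]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\one}{\mathbf 1}

\title{Optimal Truthful Prophet Inequalities for Matching\\ with Two Samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online matching with selfish agents and independent edge weights, whose distributions are known only through samples. First, we give a truthful $2$-competitive mechanism that uses two samples per edge. The factor $2$ is optimal even with known distributions and no incentive constraints. The mechanism works for vertex arrivals in bipartite and general graphs, and for combinatorial auctions with constrained-additive buyers. Earlier truthful mechanisms reached only $2+\varepsilon$, using a number of samples that grows with the number of items. Second, with a single sample we obtain a truthful $4$-competitive mechanism in all these settings. The previous truthful bounds were $16$ for bipartite matching and $O(\log\log m)$ for auctions of $m$ items. Finally, if the weights of one buyer may be correlated, we prove that no truthful single-sample mechanism for bipartite matching has ratio below $2+\gamma$, for an absolute constant $\gamma>0$. Ratio $2$ is attainable there without incentives, so truthfulness has a strictly positive cost.
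\end{abstract}

\section{Introduction}

In an online matching market, buyers appear one after another and each must be served before the next is seen. The seller wants to maximize the total weight of the resulting matching. She faces two obstacles: she knows little about future buyers, and the current buyer may lie about her values. We ask how much prior information is needed to overcome both obstacles optimally.

\paragraph{Prophet Inequalities.}
If the weights are drawn independently from known distributions, an online algorithm can collect half of the expected offline optimum. For one item this is classical and tight \cite{KS77,SC84}. It extends to bipartite matching and to auctions with XOS valuations, where it is achieved truthfully by posted prices \cite{FGL15}, and to vertex arrivals in general graphs \cite{EFGT20}.

\paragraph{Samples and Incentives.}
Azar, Kleinberg and Weinberg \cite{AKW14} proposed replacing the distributions by a few samples. For one item nothing is lost: posting the largest sample as a price is truthful and $2$-competitive \cite{RWW20}. For bipartite matching with independent edge weights, D\"utting, Fusco, Lazos, Leonardi and Reiffenh\"auser \cite{DFLLR21} gave a single-sample algorithm of ratio $8$ and a truthful mechanism of ratio $16$. They asked how the attainable ratio depends on the presence of selfish agents and on the independence assumptions.

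The problem without incentives was recently settled. Kaplan and Naori \cite{KN26} and Cristi and Zhang \cite{CZ26} obtain ratio $2$ from one sample, even for XOS valuations. Their algorithms are not truthful. The best truthful result of comparable ratio, due to Rubinstein and Singla \cite{RS26}, obtains $2+\varepsilon$ from $O(\varepsilon^{-2}\log(\varepsilon^{-1}\log m))$ samples per buyer, where $m$ is the number of items.

\subsection{Results and Techniques}

Our main result is that, with independent edge weights, \emph{two samples suffice for a truthful mechanism with the optimal ratio $2$} (Theorem~\ref{thm:two}). This holds for bipartite matching, for vertex arrivals in general graphs, and for auctions in which each buyer is additive up to an arbitrary public downward-closed constraint. Truthful reporting is a dominant strategy for every outcome of the samples and coins. The mechanism solves three offline problems per arrival in expectation.

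To see the difficulty, consider the algorithms of \cite{KN26,CZ26}. They compute a tentative item for the arriving buyer, and give her nothing if that item turns out to be unavailable. A selfish buyer would hide the item and obtain her second choice. If we allow second choices, however, then the demand for an item depends on the joint distribution of the available items. The analysis of those algorithms controls only the marginals.

We remove this dependence by letting a sample bid on the edges that are not on offer. We form a \emph{hybrid} buyer, who has the reported weights on the offered edges and fresh sample weights on all others. We run the Vickrey--Clarke--Groves (VCG) rule with this hybrid, and deliver only the offered part of its bundle. The real buyer has no influence through edges she cannot receive, which makes the rule truthful. Moreover, the hybrid has the correct distribution \emph{whichever set is offered}. It is therefore independent of that set, and marginals are again enough.

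Second, a random split of the edges lets one sample play both roles. This gives a truthful single-sample mechanism of ratio $4$ in all three settings (Theorem~\ref{thm:one}). To our knowledge, no constant was known for constrained-additive buyers with any constant number of samples.

Finally, we allow the weights of one buyer to be correlated. The algorithms of \cite{KN26,CZ26} still have ratio $2$ with one sample. We prove that truthful single-sample mechanisms stay bounded away from $2$, already for three items and even if truthfulness is required only in expectation (Theorem~\ref{thm:lower}).

\subsection{Related Work}

The closest works are \cite{DFLLR21,KN26,CZ26,RS26}. From \cite{KN26,CZ26} we take the idea of reshuffling past values with their samples, together with its invariant. We use the random filter in the form given in \cite{CZ26}. Claim~\ref{cl:half} is their argument, reproved in the form we need. Our contributions are the hybrid construction that makes it truthful without loss, its single-sample version, and the lower bound.

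The greedy-based guarantees of \cite{DFLLR21,CDF22,KNR22} allow the arrival order to depend on the realized weights. Ours, like those of \cite{KN26,CZ26,RS26}, are for an order fixed in advance. The truthful mechanisms of D\"utting et al.\ \cite{DKLRS24}, with polynomially many samples, and of \cite{RS26} handle arbitrary distributions over XOS valuations, a broader class than ours. With one sample, \cite{RS26} obtain ratio $O(\log\log m)$. For matroids, an optimal single-sample inequality is given in \cite{ABH26}.

Reiffenh\"auser \cite{R19} used VCG prices for an optimal truthful matching mechanism under random arrivals. In the bipartite case our prices include an entry fee computed from a sample; such fees appear in revenue maximization \cite{CD17}. Replacing a buyer by an identically distributed surrogate is familiar from Bayesian mechanism design \cite{HKM11}. There it yields Bayesian incentive compatibility, whereas our coordinate-wise replacement yields dominant strategies.

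\section{Preliminaries}

A finite set $E$ of edges is partitioned into sets $E_1,\dots,E_n$, one per agent. Each edge has a weight $r_e\ge0$, drawn independently from an unknown distribution $D_e$ with finite mean. We write $r_i=(r_e)_{e\in E_i}$, $D_i=\prod_{e\in E_i}D_e$ and $r(X)=\sum_{e\in X}r_e$. Agents are numbered in order of arrival. When agent $i$ arrives, she reports $r_i$, irrevocably receives a set $T_i\subseteq E_i$, and pays a price. Her utility is $r(T_i)$ minus the price. We consider three models.

\paragraph{Bipartite graph with vertex arrivals.}
Agents are buyers, and $E_i$ joins buyer $i$ to the items. The selected edges must form a matching.

\paragraph{General graph with vertex arrivals.}
Agents are vertices, and $E_i$ joins vertex $i$ to earlier vertices. The selected edges must form a matching. The weight of an edge accrues to its later endpoint.

\paragraph{Auctions with constrained-additive buyers.}
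Edges are buyer--item pairs, and buyer $i$ has a public downward-closed family $\mathcal F_i\subseteq2^{E_i}$. Her value for a bundle is the largest weight of a member of $\mathcal F_i$ within it. We allocate only members of $\mathcal F_i$, and each item at most once.

\medskip
The three models have a common description. Each edge $e$ \emph{covers} a set of vertices: its item in the first and third models, and both endpoints in the second. A set $X\subseteq E$ is \emph{feasible} if it covers no vertex twice and $X\cap E_i\in\mathcal F_i$ for all $i$. For matching, $\mathcal F_i$ consists of the sets of size at most one. Each edge has a \emph{target} $j(e)$, namely its item or its earlier endpoint. Among the vertices covered by $e$, only the target can also be covered by an edge of an earlier agent.

For a weight vector $w\ge0$, let $B(w)$ be a maximum-weight feasible set and let $\OPT(w)$ be its weight. We choose $B(w)$ by a fixed rule that never includes an edge of weight zero.

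\paragraph{Truthfulness.}
A mechanism is \emph{truthful} if reporting her true weights maximizes each agent's utility, for all samples, coins and reports of the others. It is \emph{truthful in expectation} if this holds for all samples and reports of the others after averaging over the coins.

\paragraph{Competitive analysis.}
A $k$-sample mechanism knows the feasible sets and receives $k$ independent samples from every distribution. The order is fixed before anything is drawn, and need not be known to the mechanism. The mechanism is \emph{$\alpha$-competitive} if, under truthful reports, its output $M=\bigcup_iT_i$ satisfies $\alpha\cdot\E[r(M)]\ge\E[\OPT(r)]$ for all distributions and orders.

\section{Truthful Matching and Auctions with Two Samples}

Let $s$ and $t$ be the two sample vectors. Algorithm~\ref{alg:main} uses $s$ to represent the agents who have not yet arrived. It reads $t_i$ only in round $i$, to complete the report of agent $i$ to a hybrid vector $h_i$. A \emph{shuffle} in round $i$ is a vector $z=(z_1,\dots,z_{i-1})$ in which each $z_k$ is $s_k$ or $h_k$, as decided by a fresh fair coin. We write $E_{<i}=E_1\cup\dots\cup E_{i-1}$.

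\begin{algorithm}[t]
\DontPrintSemicolon
\caption{Truthful Hybrid Mechanism}\label{alg:main}
Set $M=\emptyset$\;
\For{each arriving agent $i$}{
  Let $O_i$ be the set of vertices not covered by $M$\;
  Draw $N\in\{0,1,2,\dots\}$ with $\Prob[N=\ell]=2^{-\ell-1}$\;
  \For{each of $N$ independent shuffles $z$}{
    Keep in $O_i$ only the vertices covered by $B(z,s_i,s_{>i})\cap E_{<i}$\;
  }
  Offer the edges $W_i=\{e\in E_i: j(e)\in O_i\}$ and receive the report $r_i$\;
  Set $h_e=r_e$ for $e\in W_i$, and $h_e=t_e$ for $e\in E_i\setminus W_i$\;
  Draw one more shuffle $z$ and set $w^i=(z,h_i,s_{>i})$\;
  Give the agent $T_i=B(w^i)\cap W_i$ at price $p_i(T_i)$, and add $T_i$ to $M$\;
}
\Return $M$
\end{algorithm}

For a feasible set $T\subseteq W_i$, the price is defined by
\begin{equation}\label{eq:price}
\Phi_i(T)=\max\{w^i(X\setminus W_i): X\text{ feasible},\ X\cap W_i=T\},
\qquad p_i(T)=\Phi_i(\emptyset)-\Phi_i(T).
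\end{equation}
In bipartite matching these are item prices. Let $q_j$ be the loss in the optimum of the other buyers, under $w^i$, when item $j$ is removed. Then an offered item $j$ costs
\[
q_j+\max\Bigl(\{0\}\cup\{t_{(i,k)}-q_k:(i,k)\in E_i\setminus W_i\}\Bigr).
\]
Thus the buyer must outbid both the other buyers and the best use that her own sample has for the items not on offer.

\begin{claim}\label{cl:truth}
Algorithm~\ref{alg:main} returns a feasible set and is truthful. Prices are nonnegative, and a truthful agent has nonnegative utility.
\end{claim}
\begin{proof}
The set $T_i$ is a subset of a feasible set, and all its targets are uncovered when agent $i$ arrives. Hence adding it to $M$ preserves feasibility.

Fix the samples, the coins and the earlier reports. Neither $W_i$ nor the weights $w^i$ outside $W_i$ depend on the report of agent $i$, so neither does $p_i$. Under a truthful report, the heaviest feasible set meeting $W_i$ exactly in $T$ has weight $r(T)+\Phi_i(T)$. Therefore $T_i$ maximizes $r(T)-p_i(T)$ over all feasible $T\subseteq W_i$. Any other report leads to one of the same sets at the same prices, and cannot be better.

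The empty set has price zero, so the maximum utility is nonnegative. Removing $T$ from a feasible set leaves a feasible set, so $\Phi_i(T)\le\Phi_i(\emptyset)$.
\end{proof}

\paragraph{Equivalent process without incentives.}
From now on reports are truthful. All sets $O_i,W_i,T_i$ are determined by $s$, $h$ and the coins. Since $T_i\subseteq W_i$, we also have $r(M)=h(M)$. We may thus consider the \emph{ideal process}, in which the pair $(s,h)$ is drawn in advance, independently of the coins, and Algorithm~\ref{alg:main} is run without the line that defines $h_i$. In the actual mechanism $h_i$ is built from a set $W_i$ that depends on the whole history, including $s_i$. The next claim shows that this dependence disappears. It is the only place where we use independence among the edges of one agent.

\begin{claim}\label{cl:hybrid}
In Algorithm~\ref{alg:main}, the vectors $s,h_1,\dots,h_n$ and the coins are mutually independent, and $h_i\sim D_i$.
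\end{claim}
\begin{proof}
Condition on $s$, on the coins of all rounds, and on $(r_k,t_k)$ for all $k<i$. This fixes $h_1,\dots,h_{i-1}$ and $W_i$. The variables $r_e,t_e$ for $e\in E_i$ are still independent, each with distribution $D_e$. For every $e\in E_i$, the fixed set $W_i$ selects one of these two variables to be $h_e$. Hence the conditional distribution of $h_i$ is $D_i$, whatever the conditioning. Induction on $i$ finishes the proof.
\end{proof}

We analyze the ideal process following \cite{KN26,CZ26}. A pair $(s_i,h_i)$ is \emph{exchangeable} if it has the same distribution as $(h_i,s_i)$.

\begin{claim}\label{cl:half}
Suppose that the pairs $(s_i,h_i)$ are exchangeable and mutually independent. Then the ideal process satisfies $\E[h(M)]=\frac12\E[\OPT(h)]$.
\end{claim}
\begin{proof}
By exchangeability, we may first draw pairs $(a_i^0,a_i^1)$, then independent fair bits $\sigma_i$, and set $s_i=a_i^{\sigma_i}$ and $h_i=a_i^{1-\sigma_i}$. Fix the pairs. Each shuffle has the form $(a_k^{\zeta_k})_{k<i}$, where $\zeta_k$ is the sum modulo two of $\sigma_k$ and a fresh fair bit. Consequently the shuffles are independent of one another and of $\sigma$.

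For a vertex $j$ and $1\le i\le n+1$, let
\[
x_i(j)=\Prob_z\bigl[B(z,s_{\ge i})\cap E_{<i}\text{ covers }j\bigr],
\]
where $z$ is a shuffle of the first $i-1$ agents. This is a function of $\sigma_{\ge i}$. We prove by induction that, for every $j$,
\begin{equation}\label{eq:inv}
\Prob[M\text{ covers }j\text{ before round }i\mid\sigma_{\ge i}]=\tfrac12x_i(j).
\end{equation}
Both sides vanish for $i=1$.

Assume \eqref{eq:inv} for $i$. Given $\sigma_{\ge i}$, vertex $j$ passes each test of the inner loop with probability $x_i(j)$, independently of the other tests and of the earlier rounds. Hence
\[
\Prob[j\in O_i\mid\sigma_{\ge i}]
=\Bigl(1-\frac{x_i(j)}2\Bigr)\sum_{\ell\ge0}2^{-\ell-1}x_i(j)^\ell=\frac12 .
\]
Given $\sigma_{\ge i}$, the vector $w^i$ depends only on the last shuffle of the round, and is therefore independent of $O_i$. For $e\in E_i$ this gives
\begin{equation}\label{eq:edge}
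\Prob[e\in T_i\mid\sigma_{\ge i}]=\tfrac12\Prob[e\in B(w^i)\mid\sigma_{\ge i}].
\end{equation}
Sum \eqref{eq:edge} over the edges of $E_i$ that cover $j$, and add \eqref{eq:inv}. As feasible sets cover $j$ at most once, the conditional probability that $M$ covers $j$ after round $i$ equals
\[
\tfrac12\Prob_z\bigl[B(z,s_i,s_{>i})\cap E_{<i}\text{ covers }j\bigr]
+\tfrac12\Prob_z\bigl[B(z,h_i,s_{>i})\cap E_i\text{ covers }j\bigr].
\]
Now average over $\sigma_i$. Both $(z,s_i)$ and $(z,h_i)$ are then distributed as a shuffle of the first $i$ agents. The two terms therefore add up to $\frac12x_{i+1}(j)$, which completes the induction.

Finally, for $e\in E_i$ the weight $h_e=w^i_e$ is determined by $\sigma_i$. Also, $w^i$ chooses uniformly and independently from each pair, so it is distributed as $h$. Multiplying \eqref{eq:edge} by $h_e$ and taking expectations yields
\[
\E[h_e\one_{\{e\in M\}}]=\tfrac12\E[w^i_e\one_{\{e\in B(w^i)\}}]=\tfrac12\E[h_e\one_{\{e\in B(h)\}}].
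\]
Sum over all edges and average over the pairs.
\end{proof}

\begin{theorem}\label{thm:two}
For vertex arrivals in bipartite or general graphs, and for auctions with constrained-additive buyers, Algorithm~\ref{alg:main} is a truthful two-sample mechanism with
\[
2\cdot\E[r(M)]=\E[\OPT(r)].
\]
No online algorithm has a better competitive ratio, even if it knows the distributions.
\end{theorem}
\begin{proof}
Truthfulness is Claim~\ref{cl:truth}. By Claim~\ref{cl:hybrid}, the mechanism is distributed as the ideal process in which $s$ and $h$ are independent copies of $r$. Claim~\ref{cl:half} gives $\E[r(M)]=\E[h(M)]=\frac12\E[\OPT(r)]$.

Optimality follows from the classical example with one item. The first buyer has value $1$, and the second has value $1/\delta$ with probability $\delta$ and zero otherwise. Every online algorithm earns at most $1$ in expectation, while the expected optimum is $2-\delta$.
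\end{proof}

Each round makes $\E[N]=1$ call to $B$ in the inner loop, one call for $B(w^i)$, and one for $\Phi_i(\emptyset)$, obtained by setting the weights on $W_i$ to zero. The remaining term of the price is $\Phi_i(T_i)=w^i(B(w^i)\setminus W_i)$. The expected running time is therefore polynomial for matching. By weighted matroid intersection, it is also polynomial when every $\mathcal F_i$ is a matroid with an independence oracle.

\section{Truthful Matching and Auctions with a Single Sample}

Claim~\ref{cl:half} does not require $s_i$ and $h_i$ to be independent of each other. We use this freedom to build an exchangeable pair from a single sample vector $y$.

Before the first arrival, mark each edge as \emph{training} or \emph{live} by an independent fair coin, and set
\[
(s_e,t_e)=\begin{cases}(y_e,0)&\text{if $e$ is a training edge},\\(0,y_e)&\text{if $e$ is live}.\end{cases}
\]
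Then run Algorithm~\ref{alg:main}, offering only live edges: $W_i=\{e\in E_i: e\text{ is live and }j(e)\in O_i\}$.

\begin{theorem}\label{thm:one}
In each of the three models, this single-sample mechanism is truthful and satisfies
\[
4\cdot\E[r(M)]\ge\E[\OPT(r)].
\]
\end{theorem}
\begin{proof}
The set $W_i$ and the weights outside it still do not depend on the report of agent $i$, so the proof of Claim~\ref{cl:truth} applies. A training edge $e\in E_i$ has $h_e=0$ and never belongs to $B(w^i)$. Thus $T_i=\{e\in B(w^i)\cap E_i:j(e)\in O_i\}$, exactly as in the ideal process, and $r(M)=h(M)$.

Condition on the marks. The vector $s$ then involves only samples of training edges. For a live edge $e\in E_i$, neither $r_e$ nor $y_e$ is read before round $i$. The proof of Claim~\ref{cl:hybrid} therefore shows that the live coordinates of $h$ have distributions $D_e$, and are independent of one another, of $s$, and of the coins of Algorithm~\ref{alg:main}.

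Now remove the conditioning. Independently for each edge, and independently of those coins, $(s_e,h_e)$ is equally likely to be $(v_e,0)$ or $(0,v_e)$, where $v_e\sim D_e$. The pairs $(s_i,h_i)$ are thus exchangeable and independent. By Claim~\ref{cl:half},
\[
\E[r(M)]=\tfrac12\E[\OPT(h)]\ge\tfrac12\E[h(B(v))]=\tfrac14\E[\OPT(v)]=\tfrac14\E[\OPT(r)].\qedhere
\]
\end{proof}

\section{Bipartite Matching with Correlated Weights}

We now let the \emph{type} of a buyer, that is, her vector of item values, have an arbitrary distribution. Different buyers remain independent, and the mechanism sees one sample type per buyer. We use three items $1,2,3$ and seven buyers, who arrive in the known order
\[
b_1,\ b_2,\ b_3,\ c_2,\ c_3,\ d,\ d'.
\]
All types are rational and all distributions have finite support.

An \emph{allocation rule} assigns a distribution over matchings to every profile of samples and reports. Call a rule \emph{admissible} if it has the following properties.
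\begin{enumerate}
\item[(i)] The joint distribution of the first $i$ decisions does not depend on later reports.
\item[(ii)] No buyer receives an item for which she reports zero.
\item[(iii)] Fix the samples and the earlier reports. If $x(a)$ is a buyer's vector of allocation probabilities when she reports $a$, then $(a-a')\cdot(x(a)-x(a'))\ge0$ for all $a,a'$.
\end{enumerate}
Every online mechanism that is truthful in expectation yields an admissible rule of the same welfare. To obtain (ii), withhold items of reported value zero, while keeping the payments and simulating the original mechanism. This leaves truthful utilities unchanged and cannot improve a misreport. Property (iii) follows by adding the two incentive constraints between $a$ and $a'$.

For the next two claims, fix an admissible rule that is $2$-competitive. We show that it has very little freedom.

\begin{claim}\label{cl:cap}
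If the type of $d'$ is always zero, then each item is sold with probability at most $1/2$, whatever the other distributions are.
\end{claim}
\begin{proof}
Let $f$ be the probability that item $\ell$ remains free. Change $d'$ so that with probability $\delta$ she values only $\ell$, at $H$, and otherwise has type zero. Her sample is zero with probability $1-\delta$. Hence, given the high type, she obtains $\ell$ with probability at most $f+\delta$. The welfare is at most $C+\delta H(f+\delta)$, with $C$ independent of $H$, and the optimum is at least $\delta H$. Letting $H\to\infty$ and then $\delta\to0$ gives $f\ge1/2$.
\end{proof}

From now on $d'$ has type zero. Fix a small rational $\varepsilon>0$. In the deterministic instance $I_0$, buyer $b_\ell$ values only item $\ell$, at $1$; buyer $c_\ell$ values only item $\ell$, at $1+\varepsilon$; and $d$ has type zero. By Claim~\ref{cl:cap} and $2$-competitiveness, each item is sold with probability exactly $1/2$, and only to its highest bidder. Among three events of probability $1/2$, some two intersect with probability at least $1/6$. So there are items $k<j$ with
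\begin{equation}\label{eq:union}
\Prob[\text{$j$ or $k$ is free when $d$ arrives in }I_0]\le\tfrac56 .
\end{equation}

Write $c=c_j$. Let $P$ be her type in $I_0$, and let $Q$ be the type that values only item $k$, at $1+2\varepsilon$. In the instance $I_q$ she has type $Q$ with probability $q$ and type $P$ otherwise. For $S,T\in\{P,Q\}$, \emph{profile $ST$} means that her sample is $S$ and her true type is $T$.

\begin{claim}\label{cl:tight}
For $q\in\{0,\frac12,1\}$, the welfare in $I_q$ is exactly half the expected optimum, and each item is sold with probability exactly $1/2$. In profile $QP$, item $j$ is surely sold and item $k$ is surely free when $d$ arrives.
\end{claim}
\begin{proof}
The instance $I_1$ is deterministic, so there too each item is sold with probability $1/2$ and only to its highest bidder. All buyers other than $c$ who value $j$ or $k$ arrive before $c$. Let $\omega$ be their highest value for $k$. By (i), their allocations depend on the sample of $c$ but not on her true type. With sample $P$, they leave $j$ free and buy $k$ with probability $1/2$, at value $\omega$. With sample $Q$, they leave $k$ free and buy $j$ with probability $1/2$, at value $1$.

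Buyer $c$ is served with probability $1/2$ in profiles $PP$ and $QQ$. Let $\alpha$ and $\beta$ be her service probabilities in $PQ$ and $QP$. Both are at most $1/2$, because the item she wants is free with that probability. In $I_{1/2}$, items $j$ and $k$ contribute
\[
\tfrac14\Bigl(\omega+1+(1+\varepsilon)(\tfrac12+\beta)+(1+2\varepsilon)(\tfrac12+\alpha)\Bigr)
\]
to the welfare, and $\frac12\bigl(\omega+1+(1+\varepsilon)+(1+2\varepsilon)\bigr)$ to the expected optimum. By Claim~\ref{cl:cap}, the third item contributes at most half of its optimal value. Thus $2$-competitiveness forces $\alpha=\beta=1/2$, and equality for the third item.

In profiles $PP,PQ,QP,QQ$, item $j$ is therefore sold with probabilities $\frac12,0,1,\frac12$, and item $k$ with probabilities $\frac12,1,0,\frac12$. All assertions follow.
\end{proof}

We obtain a contradiction by letting $d$ occasionally want either of the items $j$ and $k$. Truthfulness forces the rule to give her $k$ in profile $QP$. To compensate, it must withhold $k$ from the earlier buyers in cases where it cannot afford to.

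\begin{theorem}\label{thm:lower}
There is a constant $\gamma>0$ such that, for bipartite matching with correlated weights at each buyer, no single-sample mechanism that is truthful in expectation is $(2+\gamma)$-competitive. This holds for three items and seven buyers in a known order.
\end{theorem}
\begin{proof}
Otherwise there are admissible rules whose competitive ratios tend to $2$. There are countably many rational profiles and finitely many matchings, so a subsequence converges pointwise. Properties (i)--(iii) pass to the limit, as does the welfare on each finitely supported instance. The limit is an admissible $2$-competitive rule, and Claims~\ref{cl:cap} and~\ref{cl:tight} apply to it.

\emph{A rare type for $d$.}
Fix $q\in\{0,\frac12,1\}$. Modify $I_q$ so that $d$ has type $a$ with probability $\delta$, and type zero otherwise. Define two quantities that do not depend on $\delta$:
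\begin{itemize}
\item $x_\ell(a)$ is the probability that $d$ receives $\ell$ when her sample is zero and she reports $a$;
\item $g_\ell(a)$ is the probability that $\ell$ is sold before $d$ arrives when her sample is $a$.
\end{itemize}
A superscript $ST$ denotes the same quantity in profile $ST$. By Claim~\ref{cl:tight} and (ii), item $\ell$ is sold with probability $(1-\delta)/2+\delta(x_\ell(a)+g_\ell(a))+O(\delta^2)$. Claim~\ref{cl:cap} therefore gives
\begin{equation}\label{eq:cap}
x_\ell(a)+g_\ell(a)\le\tfrac12 .
\end{equation}

Let $\OPT_q$ be the expected optimum of $I_q$. The earlier buyers have values at most $1+2\varepsilon$, and $\sum_\ell g_\ell(a)\le3/2$. So the welfare in the modified instance is at most
\[
\tfrac{1-\delta}2\OPT_q+\delta\Bigl(\sum_\ell g_\ell(a)+3\varepsilon+a\cdot x(a)\Bigr)+O(\delta^2).
\]
When $d$ has type $a$, the optimum can give her the item she likes best and give the other two to buyers $b_\ell$. Hence the expected optimum is at least $(1-\delta)\OPT_q+\delta(2+\max_\ell a_\ell)$. Using $2$-competitiveness and letting $\delta\to0$, we obtain
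\begin{equation}\label{eq:first}
\sum_\ell\bigl(\tfrac12-x_\ell(a)-g_\ell(a)\bigr)+\tfrac12\max_\ell(a_\ell-1)-\sum_\ell(a_\ell-1)x_\ell(a)\le3\varepsilon .
\end{equation}

\emph{Three choices of the rare type.}
Let $\lambda>0$ be a small rational and take $\varepsilon=\lambda^3$. All implicit constants below are absolute. Consider the types whose values for $(j,k)$ are
\[
a^j=(1+\lambda^2,\,1-\lambda^2),\qquad a^k=(1-\lambda^2,\,1+\lambda^2),\qquad a^*=(1+4\lambda,\,1+\lambda),
\]
and whose value for the third item is zero. By (ii), they never receive the third item. For each $q\in\{0,\frac12,1\}$, inequalities \eqref{eq:cap} and \eqref{eq:first} give
\begin{gather}
x_j(a^j)\ge\tfrac12-3\lambda,\qquad x_k(a^k)\ge\tfrac12-3\lambda,\label{eq:serve}\\
x_k(a^*)+g_k(a^*)=\tfrac12-O(\lambda).\label{eq:full}
\end{gather}

\emph{Type $a^*$ must receive item $k$.}
In $I_{1/2}$, item $k$ is free with probability $1/2$. By \eqref{eq:serve}, in each of the four equally likely profiles, the probability that $k$ is free but is not given to type $a^k$ is at most $12\lambda$. Claim~\ref{cl:tight} then gives $x_k^{QP}(a^k)\ge1-12\lambda$. In this profile $j$ is surely sold, and $a^*$ values $k$ more than $a^k$ does. So (iii) implies
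\[
x_k^{QP}(a^*)\ge1-12\lambda .
\]
Take four times \eqref{eq:full} for $q=\frac12$, and subtract \eqref{eq:full} for $q=0$ and for $q=1$. This yields
\[
x_k^{PQ}(a^*)+g_k^{PQ}(a^*)+x_k^{QP}(a^*)+g_k^{QP}(a^*)\le1+O(\lambda),
\]
and hence $g_k^{PQ}(a^*)=O(\lambda)$.

In profile $PP$, a sale of $k$ before $d$ arrives must go to a buyer who precedes $c$. By (i), such a sale has the same probability in profile $PQ$. Thus $g_k^{PP}(a^*)\le g_k^{PQ}(a^*)=O(\lambda)$, and \eqref{eq:full} for $q=0$ gives
\begin{equation}\label{eq:k}
x_k^{PP}(a^*)\ge\tfrac12-O(\lambda).
\end{equation}

\emph{Type $a^*$ must also receive item $j$.}
Apply (iii) to $a^*$ and $a^j$ in profile $PP$, and divide by $\lambda$:
\[
(4-\lambda)\bigl(x_j^{PP}(a^*)-x_j^{PP}(a^j)\bigr)+(1+\lambda)\bigl(x_k^{PP}(a^*)-x_k^{PP}(a^j)\bigr)\ge0 .
\]
With \eqref{eq:serve} for $q=0$, this gives $4x_j^{PP}(a^*)+x_k^{PP}(a^*)\ge2-O(\lambda)$. Adding three times \eqref{eq:k} and dividing by four,
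\[
x_j^{PP}(a^*)+x_k^{PP}(a^*)\ge\tfrac78-O(\lambda).
\]
Buyer $d$ receives at most one item, and only a free one. By \eqref{eq:union} the left side is at most $5/6$, a contradiction for small $\lambda$.
\end{proof}

\section{Conclusion}

With independent edge weights and vertex arrivals, two samples allow a truthful mechanism to match the worst-case ratio of a fully informed algorithm that ignores incentives. The same holds for auctions with constrained-additive buyers. With one sample and correlated weights, incentives provably worsen the ratio.

Two questions remain open. For independent weights and a single sample, the optimal truthful ratio lies between $2$ and $4$, and we do not know whether the second sample is necessary. For correlated weights, Theorem~\ref{thm:lower} gives no explicit value of $\gamma$ and concerns only one sample. It would be interesting to determine whether any fixed number of samples restores the ratio $2$ there.

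\end{document}
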